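# A short proof of the limit laws for the peel number and the leaf-height of Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_n$ be a Bienaymé–Galton–Watson tree conditioned on having $n$ nodes, whose offspring distribution has mean $1$, nonzero finite variance and generating function $f$. Let $q$ solve $q=f(1-q)$. Devroye, Goh, and Zhao proved that the maximum peel number of $T_n$ is asymptotic in probability to $\log n/\log(1/f'(1-q))$, and they found the corresponding laws for the independence number and the maximum leaf-height. We give a short proof of all three results under the same hypotheses. It rests on one first-moment bound and one second-moment bound for counts of fringe subtrees. The only outside inputs on the conditional tree are the cycle lemma and the local limit theorem.

**Keywords.** Peel number, protection number, independence number, Bienaymé–Galton–Watson trees, fringe subtrees.

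## 1. Introduction

The *independence number* of a graph is the largest size of a set of pairwise nonadjacent vertices. In a rooted tree, such a set can be found greedily from the leaves. The following is the procedure studied by L. Devroye, M. K. Goh, and R. Y. Zhao [5], written so that it records when each node is removed.

**Algorithm L** (*Label by peeling*). Each node $v$ of a finite rooted tree receives a label $\rho(v)$.

- **L1.** [Start.] Set $k\gets0$.
- **L2.** [Childless nodes.] Give label $k$ to every remaining node with no remaining child.
- **L3.** [Their parents.] Give label $k+1$ to every remaining parent of such a node.
- **L4.** [Delete.] Remove the labelled nodes. If any node is left, set $k\gets k+2$ and go to L2. ∎

The label $\rho(v)$ is the *peel number* of $v$, and we call $v$ *even* or *odd* according to its parity. A node takes the next label as soon as one of its children gets an even label. If this never happens, it is labelled in the round after its last child is removed. Thus, with $w$ ranging over the children of $v$,

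$$
\rho(v)=\begin{cases}
0,&\text{if $v$ is a leaf;}\\
1+\min\{\rho(w): w\text{ even}\},&\text{if $v$ has an even child;}\\
1+\max_w\rho(w),&\text{otherwise.}
\end{cases}\tag{1}
$$

In game-theoretic terms, this is the length of optimal play in the normal game on the tree; see A. E. Holroyd and J. B. Martin [9].

The *leaf-height* $\lambda(v)$, or *protection number*, is the distance from $v$ to the nearest leaf in its subtree. For a tree $t$, we write $\rho(t)$ and $\lambda(t)$ for the values at the root. We write $I_n$ for the independence number of the random tree $T_n$ defined below, and $M_n$ and $L_n$ for the maxima of $\rho$ and $\lambda$ over its nodes.

C. Banderier, M. Kuba, and A. Panholzer [3] analysed $I_n$ for simply generated trees. First-order laws for $I_n$, $M_n$ and $L_n$ under a finite variance assumption are the main results of [5]. The law for $L_n$ was refined by C. Heuberger, S. J. Selkirk, and S. Wagner [8] by singularity analysis under an exponential moment assumption. I. Kortchemski and L. Vetter [12] then obtained these refinements for all critical laws in a stable domain of attraction, using the Chen–Stein method and declumping. Both papers say more about $L_n$ than we do.

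For $M_n$, we know of no proof other than the original. It couples $T_n$ with Kesten's infinite tree to depth nearly $\sqrt n$, uses Kolmogorov's height estimate, and determines the tail of the maximum peel number of an unconditional tree. Its upper bound is split into seven terms, the last of which needs the cycle lemma and the local limit theorem.

We reprove the three laws (Theorems 4, 6 and 8) using only these last two tools. Two observations make this possible.

- Whether $\rho(v)=k$ is decided by the first $k+1$ levels of the subtree at $v$. We may read that subtree breadth-first, so its total size never enters the upper bound.
- Peel number $k$ is already attained, at almost the optimal exponential rate, by trees with $O(k)$ nodes. Chebyshev's inequality finds such a tree in $T_n$.

Several ingredients are borrowed. The law of large numbers for fringe subtrees goes back to D. Aldous [1]. Computing moments of their counts by rotating the degree sequence is the method of S. Janson [11] and of X. S. Cai and L. Devroye [4], and Lemma 1 is a crude relative of their variance estimates. The closest precedents for Lemma 2 are the count of a single non-fringe pattern in [4] and the first-moment bounds in [12], where a small skeleton is used to show that the relevant fringe subtrees are small. Level-order degree sequences, the fixed-point equation for $q$, and the recursions that we turn into inequalities in Lemmas 5 and 7 all appear in [5]. Everything we need from these sources is proved below.

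**The Bienaymé–Galton–Watson model.** Trees are rooted and ordered, and the *degree* of a node is its number of children. Fix a random variable $\xi$ with values in $\{0,1,2,\ldots\}$, mean $1$ and variance $\sigma^2\in(0,\infty)$. Put $p_d=\mathbb P\{\xi=d\}$ and $f(s)=\mathbb E\{s^\xi\}$. Then $p_0>0$, and $\kappa=\min\{d\ge2:p_d>0\}$ is finite.

Let $T$ be the tree whose nodes have independent degrees distributed as $\xi$. It is almost surely finite, and the number of its nodes at depth $j$ has mean $1$ and variance $\sigma^2j$ [2, Chapter I]. Let $T_n$ be $T$ conditioned on $|T|=n$. Throughout, $n$ is large and satisfies $\mathbb P\{|T|=n\}>0$.

## 2. Counting fringe subtrees

The *fringe subtree* at a node consists of that node and its descendants. For a set $A$ of finite trees, let $\pi(A)=\mathbb P\{T\in A\}$, and let $N_n(A)$ be the number of nodes of $T_n$ whose fringe subtree lies in $A$. The *code* of a tree is its degree sequence in preorder.

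Let $\xi_1,\xi_2,\ldots$ be independent copies of $\xi$, let $S_m=\xi_1+\cdots+\xi_m$, and let $B_n$ be the event $\{S_n=n-1\}$. We use two classical facts.

- *The cycle lemma* ([7]; see [10, Corollary 15.4]). A uniformly random rotation of the code of $T_n$ is distributed as $(\xi_1,\ldots,\xi_n)$ given $B_n$.
- *The local limit theorem* ([13, Chapter VII]), in the following weak form. There are constants $c_1,c_2>0$ such that $\max_x\mathbb P\{S_m=x\}\le c_1/\sqrt m$ for all $m\ge1$, and $\mathbb P\{B_n\}\ge c_2/\sqrt n$ for the $n$ under consideration.

Let $J_i$ indicate that $(\xi_i,\ldots,\xi_n,\xi_1,\ldots,\xi_{i-1})$ begins with the code of a tree in $A$. In the code of a tree, the code of the $i$th fringe subtree starts at position $i$, and no code is a proper prefix of another. Since $J_1+\cdots+J_n$ is invariant under rotation, the cycle lemma shows that

$$
N_n(A)\ \text{ is distributed as }\ J_1+\cdots+J_n\ \text{ given }B_n.\tag{2}
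$$

The conditioning is removed by a standard inequality. If $W\ge0$ is a function of a fixed set of at most $n/2$ of the variables $\xi_1,\ldots,\xi_n$, then

$$
\mathbb E\{W\mid B_n\}\le C\,\mathbb E\{W\},\qquad C=\sqrt2\,c_1/c_2.\tag{3}
$$

Indeed, given those variables, $B_n$ prescribes the sum of the others, and so has probability at most $c_1\sqrt{2/n}\le C\,\mathbb P\{B_n\}$.

**Lemma 1.** *Suppose that every tree in $A$ has at most $m\le n/4$ nodes. Then*

$$
\mathbb E\big\{(N_n(A)-n\pi(A))^2\big\}\le 8Cmn\,\pi(A).
$$

*In particular, if $\pi(A)>0$, then $\mathbb P\{N_n(A)=0\}\le 8Cm/(n\pi(A))$.*

*Proof.* Without conditioning, $J_i$ has mean $\pi(A)$ and is a function of $m$ cyclically consecutive variables. Hence $\operatorname{Cov}(J_i,J_j)$ vanishes for all but at most $2m$ values of $j$, and it never exceeds $\pi(A)$.

Cut $\{1,\ldots,n\}$ into four intervals of length at most $\lceil n/4\rceil$, and let $W_1,\ldots,W_4$ be the sums of $J_i-\pi(A)$ over these intervals. Each $W_j$ depends on at most $\lceil n/4\rceil+m-1\le n/2$ variables. By (2) and (3),

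$$
\mathbb E\big\{(N_n(A)-n\pi(A))^2\big\}
\le4\sum_{j=1}^4\mathbb E\{W_j^2\mid B_n\}
\le4C\sum_{j=1}^4\mathbb E\{W_j^2\}
\le 8Cmn\,\pi(A).
$$

The second claim is Chebyshev's inequality. ∎

Call $A$ *$k$-local* if membership in $A$ is determined by the degrees of the nodes at depth less than $k$. The trees in such a set may be arbitrarily large.

**Lemma 2.** *If $A$ is $k$-local, where $k\ge1$, then*

$$
\mathbb E\{N_n(A)\}\le Cn\,\pi(A)+4C(1+\sigma^2)\,k^3/n.
$$

*Proof.* Construct $T$ breadth-first, giving $\xi_i$ children to its $i$th node in level order. Fix a tree $t$ with $|t|\le n$. Given $B_n$, the sequence $(\xi_1,\ldots,\xi_n)$ is exchangeable. So by (2), $\mathbb E\{N_n(\{t\})\}/n$ is the conditional probability that it begins with the code of $t$.

The level-order degree sequence of $t$ is a permutation of its code. By exchangeability again, this conditional probability equals $\mathbb P\{T=t\mid B_n\}$. Summing over $t$ gives

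$$
\mathbb E\{N_n(A)\}\le n\,\mathbb P\{T\in A\mid B_n\}.
$$

Let $Y$ be the number of nodes of $T$ at depth less than $k$. These nodes come first in level order. Thus $\xi_1,\ldots,\xi_{\lfloor n/2\rfloor}$ determine whether $Y\le n/2$, and if so, they also determine whether $T\in A$. We may therefore apply (3) to the indicator of $\{T\in A\}\cup\{Y>n/2\}$, obtaining

$$
\mathbb P\{T\in A\mid B_n\}\le C\big(\pi(A)+\mathbb P\{Y>n/2\}\big)\le C\pi(A)+4C\,\mathbb E\{Y^2\}/n^2.
$$

Finally, $Y$ is a sum of $k$ level sizes, each with second moment at most $1+\sigma^2k$. By the Cauchy–Schwarz inequality, $\mathbb E\{Y^2\}\le(1+\sigma^2)k^3$. ∎

## 3. The independence number

We first identify the constants.

**Lemma 3.** *The equation $q=f(1-q)$ has a unique solution in $[0,1]$. It lies in $(1/2,1)$ and equals $\mathbb P\{\rho(T)\text{ is even}\}$. Moreover, $\theta:=f'(1-q)$ lies in $(0,1)$.*

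*Proof.* By (1), a node is even if and only if all its children are odd, so the probability that the root is even solves the equation. The function $s-f(1-s)$ is strictly increasing. It is negative at $1/2$ by Jensen's inequality and equals $1-p_0>0$ at $1$. Since $p_\kappa>0$, the derivative $f'$ increases strictly on $[0,1]$ from $p_1$ to $1$, which gives the last claim. ∎

**Theorem 4.** *As $n\to\infty$, $I_n/n\to q$ in probability.*

*Proof.* The even nodes form an independent set. Pairing each odd node with one of its even children gives a matching, and every independent set omits a node from each pair. Hence $I_n$ is the number of even nodes.

Let $A_m$ and $A_m'$ be the sets of trees with at most $m$ nodes whose roots are even and odd, respectively. Then

$$
N_n(A_m)\le I_n\le n-N_n(A_m').
$$

For fixed $m$, Lemma 1 shows that the two bounds, divided by $n$, converge in probability to $\pi(A_m)$ and $1-\pi(A_m')$. Both limits tend to $q$ as $m\to\infty$. ∎

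## 4. Distribution of the peel number

We need three consequences of (1).

**(a)** A node of peel number $k+1$ has a child of peel number $k$, and has no even child of peel number less than $k$.

**(b)** We have $\rho(t)<|t|$, and a tree containing a node of peel number at least $k$ contains one of peel number exactly $k$. Both statements follow by iterating (a).

**(c)** The set $R_k=\{t:\rho(t)=k\}$ is $(k+1)$-local. Indeed, $\min(\rho(v),k+1)$ is determined by the degree of $v$ and the values $\min(\rho(w),k)$ at its children, so the claim follows by induction on $k$.

**Lemma 5.** *Let $\theta=f'(1-q)$.*

i) *For every $\mu>\theta$, we have $\pi(R_k)=O(\mu^k)$.*

ii) *For every $\mu\in(0,\theta)$, there are a constant $a>0$ and, for all large $k$, sets $A_k\subseteq R_k$ such that $\pi(A_k)\ge a\mu^k$ and the trees in $A_k$ have $O(k)$ nodes, uniformly.*

*Proof.* Let $s_k=1-\mathbb P\{\rho(T)\text{ is even and less than }k\}$, so that $s_k\to1-q$. By (a) and a union bound over the children of the root,

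$$
\pi(R_{k+1})\le\sum_{d\ge1}dp_d\,\pi(R_k)\,s_k^{d-1}=f'(s_k)\,\pi(R_k).
$$

Since $f'(s_k)\to\theta$, this proves (i).

For (ii), call a possibly empty list of trees *$b$-light* if all their roots are odd and they have fewer than $b$ nodes in total. Put

$$
\theta_b=\sum_{d\ge1}dp_d\,\mathbb P\{d-1\text{ independent copies of $T$ form a $b$-light list}\}.
$$

By monotone convergence, $\theta_b\to\sum_{d\ge1}dp_d(1-q)^{d-1}=\theta$. Fix an integer $b\ge1$ with $\theta_b\ge\mu$.

Let $A_b$ consist of the complete $\kappa$-ary tree of height $b$, which has peel number $b$ and positive probability. For $k\ge b$, let $A_{k+1}$ be the set of trees in which one child of the root has its subtree in $A_k$, while the subtrees of the other children form a $b$-light list.

Suppose that $A_k\subseteq R_k$. By (b), the other children have odd peel numbers less than $b\le k$. So the distinguished child is unique, and (1) gives the root peel number $k+1$, whether $k$ is even or odd. Hence

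$$
A_{k+1}\subseteq R_{k+1}\qquad\text{and}\qquad\pi(A_{k+1})=\theta_b\,\pi(A_k).
$$

Each step adds at most $b$ nodes, so (ii) follows by induction. ∎

## 5. Asymptotics of the peel number

The main theorem now follows by inserting the two parts of Lemma 5 into the two counting lemmas.

**Theorem 6.** *As $n\to\infty$,*

$$
\frac{M_n}{\log n}\to\frac1{\log\big(1/f'(1-q)\big)}
$$

*in probability.*

*Proof.* Fix $c>0$ and put $k=\lceil c\log n\rceil$.

If $c\log(1/\theta)>1$, choose $\mu>\theta$ with $c\log(1/\mu)>1$. By (b), (c), Lemma 2 and Lemma 5(i),

$$
\mathbb P\{M_n\ge k\}\le\mathbb E\{N_n(R_k)\}=O\Big(n^{1-c\log(1/\mu)}+\frac{\log^3n}{n}\Big)\to0.
$$

If $c\log(1/\theta)<1$, choose $\mu\in(0,\theta)$ with $c\log(1/\mu)<1$. By Lemma 1 and Lemma 5(ii),

$$
\mathbb P\{M_n<k\}\le\mathbb P\{N_n(A_k)=0\}=O\big(n^{c\log(1/\mu)-1}\log n\big)\to0.\qquad∎
$$

**Examples.**

i) *Full binary trees* have $f(s)=(1+s^2)/2$. Here $q=2-\sqrt2$ and $\theta=\sqrt2-1$, so $M_n/\log n\to1/\log(1+\sqrt2)$.

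ii) *Cayley trees* have $f(s)=e^{s-1}$. Here $\theta=e^{-q}=q$, so $M_n/\log n\to1/q\approx1.763$.

iii) *Planted plane trees* have $f(s)=1/(2-s)$. With $\varphi=(1+\sqrt5)/2$, we get $q=1/\varphi$ and $\theta=1/\varphi^2$, so $M_n/\log n\to1/(2\log\varphi)\approx1.039$. The value $1/\varphi^2$ listed for this limit in the arXiv text of [5] is $\theta$ itself.

## 6. Distribution of the leaf-height

The set $H_k=\{t:\lambda(t)\ge k\}$ consists of the trees with no leaf at depth less than $k$, so it is $k$-local. Put $u_k=\pi(H_k)$.

**Lemma 7.** *If $p_1>0$, then $u_k=O(\mu^k)$ for every $\mu>p_1$. If $p_1=0$, then $u_k\le(1-p_0)^{\kappa^{k-1}}$ for all $k\ge1$.*

*Proof.* Conditioning on the degree of the root gives $u_{k+1}=\sum_{d\ge1}p_du_k^d$. Therefore $u_{k+1}\le(p_1+u_k)u_k$, and the first claim follows because $u_k\le\mathbb P\{|T|>k\}\to0$. If $p_1=0$, the same identity gives $u_{k+1}\le u_k^\kappa$, and $u_1=1-p_0$. ∎

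## 7. Asymptotics of the leaf-height

For the lower bounds, a single tree suffices: a path when $p_1>0$, as in [5], and a complete $\kappa$-ary tree when $p_1=0$. The occurrence of complete trees as fringe subtrees is studied in detail in [4].

**Theorem 8.** *As $n\to\infty$, we have, in probability,*

$$
\frac{L_n}{\log n}\to\frac1{\log(1/p_1)}\quad\text{if }p_1>0,
\qquad\qquad
\frac{L_n}{\log\log n}\to\frac1{\log\kappa}\quad\text{if }p_1=0.
$$

*Proof.* Whenever $1\le k=O(\log n)$, Lemma 2 gives

$$
\mathbb P\{L_n\ge k\}\le\mathbb E\{N_n(H_k)\}\le Cnu_k+o(1).\tag{4}
$$

Suppose that $p_1>0$. Fix $c>0$ and put $k=\lceil c\log n\rceil$. If $c\log(1/p_1)>1$, then $nu_k\to0$ by Lemma 7, so (4) tends to $0$. If $c\log(1/p_1)<1$, apply Lemma 1 to the path with $k+1$ nodes, which has leaf-height $k$ and probability $p_0p_1^k$. This gives

$$
\mathbb P\{L_n<k\}=O\big(n^{c\log(1/p_1)-1}\log n\big)\to0.
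$$

Now suppose that $p_1=0$. Put $j=\lfloor\log_\kappa\log n\rfloor$, and fix an integer $K$ so large that

$$
\kappa^{K-2}\log\frac1{1-p_0}\ge2
\qquad\text{and}\qquad
2\kappa^{-K}\log\frac1{p_0p_\kappa}\le\frac12.
$$

Since $\kappa^{j+K-1}\ge\kappa^{K-2}\log n$, Lemma 7 gives $u_{j+K}\le n^{-2}$. By (4), $\mathbb P\{L_n\ge j+K\}\to0$.

The complete $\kappa$-ary tree of height $j-K$ has leaf-height $j-K$ and has $m\le2\kappa^{j-K}\le2\kappa^{-K}\log n$ nodes. Its probability is at least $(p_0p_\kappa)^m\ge n^{-1/2}$. By Lemma 1,

$$
\mathbb P\{L_n<j-K\}=O(n^{-1/2}\log n)\to0.
$$

Thus $|L_n-\log_\kappa\log n|\le K+1$ with probability tending to $1$. ∎

## 8. Further directions

Theorem 6 gives only the leading term of $M_n$. When $p_1>0$, the maximum leaf-height has lattice Gumbel fluctuations [8, 12], and it is natural to ask whether $M_n$ does too. The size restriction in Lemma 5(ii) gives up a factor $e^{o(k)}$, so that question would need a finer lower bound than ours. One could also ask for the joint fluctuations of $M_n$ and the counts of protected nodes studied by L. Devroye and S. Janson [6].
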